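# A short proof that the Hill estimator is consistent in directed preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Resnick proved that the Hill estimators of the in- and out-degree exponents in a directed preferential attachment graph are consistent when they use $k=o(n)$ order statistics, with $k$ at least of order $\sqrt{n\log n}$. We give an elementary proof consisting of two inductions and Markov's inequality. It works whenever $k\to\infty$ and $k/n\to0$, and it gives a rate. The key observation is that the in-degrees of two vertices never increase at the same time, which makes them negatively dependent. A short supplement proves Wang and Resnick's theorem on the joint tail empirical measure, also for all such $k$.

## 1. Model and results

Fix $\alpha\in(0,1)$, $\gamma=1-\alpha$ and $\delta_1,\delta_2>0$, and put
$$c_1=\frac{\alpha}{1+\delta_1},\qquad c_2=\frac{\gamma}{1+\delta_2}.$$
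The directed graph $G(n)$ has vertices $1,\dots,n$ and $n$ edges, and $G(1)$ is a single loop. Let $I_v(n)$ and $O_v(n)$ be the in- and out-degree of $v$ in $G(n)$, and let $\mathcal F_n=\sigma(G(1),\dots,G(n))$. To obtain $G(n+1)$, add the vertex $n+1$ and one edge. Given $\mathcal F_n$, for each $v\le n$ this edge is
$$
\begin{aligned}
n+1\to v&\quad\text{with probability } c_1(I_v(n)+\delta_1)/n,\\
v\to n+1&\quad\text{with probability } c_2(O_v(n)+\delta_2)/n.
\end{aligned}
$$
Summed over $v$, these probabilities equal $\alpha$ and $\gamma$. This is the model of [1], where the subscripts $1,2$ are written "in" and "out". It is a case of the model of Bollobás, Borgs, Chayes and Riordan [2].

Let $I_{(1)}\ge\dots\ge I_{(n)}$ be the ordered in-degrees of $G(n)$. For $1\le k<n$, the Hill estimator [3] is
$$H^{\rm in}_{k,n}=\frac1k\sum_{i=1}^k\log\frac{I_{(i)}}{I_{(k+1)}},$$
taken to be $\infty$ if $I_{(k+1)}=0$. Define $H^{\rm out}_{k,n}$ in the same way from the out-degrees. A sequence $k_n$ is *intermediate* if $k_n\to\infty$ and $k_n/n\to0$.

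**Theorem 1.** *There is a constant $C=C(\alpha,\delta_1,\delta_2)$ such that, for all $1\le k<n$ and $0<\varepsilon\le1$,*
$$\mathbb P\big(|H^{\rm in}_{k,n}-c_1|>\varepsilon\big)\le\frac C\varepsilon\Big(k^{-1/2}+(k/n)^{c_1}\Big).$$
*The same bound holds for $H^{\rm out}_{k,n}$ with $c_2$ in place of $c_1$. In particular, $H^{\rm in}_{k_n,n}\to c_1$ and $H^{\rm out}_{k_n,n}\to c_2$ in probability for every intermediate sequence.*

For the joint statement, let $k=k_n$ and define the tail empirical measure on $\mathcal S=[0,\infty]^2\setminus\{(0,0)\}$ by
$$\nu_n(B)=\frac1k\#\{v\le n:Y_{v,n}\in B\},\qquad Y_{v,n}=\Big(\frac{I_v(n)}{(n/k)^{c_1}},\frac{O_v(n)}{(n/k)^{c_2}}\Big).$$
Let $J$ be Bernoulli with $\mathbb P(J=1)=\gamma$. Given $J$, let $W_1,W_2$ be independent Gamma variables with scale $1$ and shapes $J+\delta_1$ and $1-J+\delta_2$. Put
$$\nu(B)=\int_0^\infty\mathbb P\big((t^{-c_1}W_1,\,t^{-c_2}W_2)\in B\big)\,dt.\tag{1}$$

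**Theorem 2.** *For every intermediate sequence, $\nu_n\to\nu$ in probability in the vague topology on Radon measures on $\mathcal S$.*

### Previous work

Wang and Resnick [1, Theorems 6.2 and 5.4] proved the consistency assertion of Theorem 1, and Theorem 2, under the additional hypothesis
$$\liminf_{n\to\infty}k_n/\sqrt{n\log n}>0.\tag{2}$$
Theirs is the only proof I know for this model. It has four stages:

1. The degrees are embedded in a sequence of switched birth processes with immigration, and the expected degree counts are computed from the embedding.
2. The joint regular variation of the limiting degree law is imported from Samorodnitsky et al. [4].
3. Concentration is proved by a coupling and the Azuma–Hoeffding inequality. This is the source of (2).
4. Consistency is deduced from the convergence of random measures by inversion, continuous mapping and Karamata's theorem.

More is known for undirected models. Wang and Resnick [5] proved consistency there. For the basic preferential attachment tree, Brightwell and Luczak [6] used exponential supermartingales to show that degree counts concentrate within the square root of their mean, up to logarithmic terms. Wang [7] recently found the limit law of the Hill estimator at the minimum-distance threshold, building on a 2026 central limit theorem by the same author that is described there. These limit laws are finer than Theorem 1, but concern other models. The two terms in Theorem 1 have the same form as the fluctuation and bias terms in [7].

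### What is new

The main contribution is the proof of Theorem 1, which is all in Section 2. It needs none of the four stages above and does not pass through Theorem 2. Beyond elementary probability, it uses only Stirling's formula, in the form
$$\Gamma(j+a)/\Gamma(j+b)=j^{a-b}\big(1+O(1/j)\big)\qquad(a,b>0\text{ fixed},\ j\ge1).\tag{3}$$
To my knowledge, the removal of (2) and the error bound are also new for this model. Section 3 proves Theorem 2 by the same covariance argument and the method of moments, without using [4].

Several ingredients have classical origins. The negative dependence in Lemma 3 is the notion of Lehmann [8], and deriving such dependence from mutually exclusive increments is familiar from balls in bins [9]. Comparing expected degree counts with a linear solution of their recursion is standard; see [2] and [10, Chapter 8]. The rising-factorial moments in Section 3 are used as in Móri [11].

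## 2. Proof of Theorem 1

Reversing all edges exchanges $(\alpha,\delta_1)$ with $(\gamma,\delta_2)$, so it suffices to treat in-degrees. Write $c=c_1$, $\delta=\delta_1$ and
$$\lambda_j=c(j+\delta),\qquad N_j(n)=\#\{v\le n:I_v(n)\ge j\},\qquad m_j(n)=\mathbb EN_j(n).$$
Note that $c<1$, and that $\lambda_j\le j$ for $j\ge1$. Set $I_v(n)=0$ for $v>n$.

### Step 1. The variance

**Lemma 3.** *For $u\ne v$, $n\ge1$ and all nondecreasing functions $f,g$ on $\{0,1,2,\dots\}$,*
$$\operatorname{Cov}\big(f(I_u(n)),g(I_v(n))\big)\le0.$$
*Consequently $\operatorname{Var}N_j(n)\le m_j(n)$.*

*Proof.* We use induction on $n$, for all $f,g$ at once. At $n=1$ nothing is random.

Given $\mathcal F_n$, the in-degree of $u$ increases by one with probability $p(I_u(n))$ and is otherwise unchanged. Here $p(j)=\min(1,\lambda_j/n)$ if $u\le n$, while $p\equiv\gamma$ if $u=n+1$ and $p\equiv0$ if $u>n+1$. Thus $\mathbb E[f(I_u(n+1))\mid\mathcal F_n]=\tilde f(I_u(n))$, where
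$$\tilde f(j)=(1-p(j))f(j)+p(j)f(j+1).$$
The function $\tilde f$ is nondecreasing, because $\tilde f(j)\le f(j+1)\le\tilde f(j+1)$. Define $\tilde g$ likewise for $v$.

Let $\Delta f=f(I_u(n+1))-f(I_u(n))$ and $\Delta g=g(I_v(n+1))-g(I_v(n))$. By the law of total covariance,
$$
\begin{aligned}
&\operatorname{Cov}\big(f(I_u(n+1)),g(I_v(n+1))\big)\\
&\qquad=\operatorname{Cov}\big(\tilde f(I_u(n)),\tilde g(I_v(n))\big)+\mathbb E\operatorname{Cov}(\Delta f,\Delta g\mid\mathcal F_n).
\end{aligned}\tag{4}
$$
The first term is at most $0$ by induction. The increments $\Delta f,\Delta g$ are nonnegative, and $\Delta f\,\Delta g=0$ because the new edge has only one head. So the second term is at most $0$ too.

Taking $f=g=\mathbf 1_{[j,\infty)}$ shows that $N_j(n)$ is a sum of indicators with nonpositive covariances. Its variance is therefore at most its mean. ∎

### Step 2. The mean

Define $q_0=1$ and
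$$(1+\lambda_j)\,q_{j+1}=\lambda_jq_j+\gamma\mathbf 1_{\{j=0\}},\qquad j\ge0.\tag{5}$$
Then $0<q_1\le1$. For $j\ge1$ we have $q_{j+1}/q_j=\lambda_j/(1+\lambda_j)\le j/(j+1)$, so $q_j\le1/j$. Multiplying these ratios and using (3) gives, for $j\ge1$,
$$q_j=K\frac{\Gamma(j+\delta)}{\Gamma(j+\delta+1/c)}=Kj^{-1/c}\big(1+O(1/j)\big),\tag{6}$$
where $K=q_1\Gamma(1+\delta+1/c)/\Gamma(1+\delta)$.

**Lemma 4.** *For all $j\ge0$ and $n\ge1$,*
$$|m_j(n)-nq_j|\le1\qquad\text{and}\qquad m_j(n)\le nq_j/q_1.$$

*Proof.* Both bounds are clear if $j=0$ or $j=n=1$. They also hold if $j>n$, since then $m_j(n)=0$ and $nq_j\le1$. The remaining pairs have the form $(j+1,n+1)$ with $n\ge1$ and $0\le j\le n$. For these we use induction on $n$.

The count $N_{j+1}$ increases when an old vertex of in-degree exactly $j$ receives the new edge. For $j=0$ it also increases when the new vertex receives that edge. Hence
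$$m_{j+1}(n+1)=\Big(1-\frac{\lambda_j}n\Big)m_{j+1}(n)+\frac{\lambda_j}n\,m_j(n)+\gamma\mathbf 1_{\{j=0\}},\tag{7}$$
where $0\le\lambda_j/n\le\lambda_n/n\le1$. By (5), the numbers $nq_j$ satisfy the same recursion. So $m_{j+1}(n+1)-(n+1)q_{j+1}$ is a convex combination of two such differences at time $n$, which proves the first bound.

The numbers $nq_j/q_1$ satisfy (7) with $\gamma$ replaced by $\gamma/q_1\ge\gamma$. Since the coefficients in (7) are nonnegative, the second bound also passes from $n$ to $n+1$. ∎

By Lemma 4,
$$(m_j(n)-nq_j)^2\le|m_j(n)-nq_j|\le\max(m_j(n),nq_j)\le nq_j/q_1.$$
Adding the variance bound from Lemma 3 gives, for all $j$ and $n$,
$$\mathbb E\big(N_j(n)-nq_j\big)^2\le 2nq_j/q_1.\tag{8}$$

### Step 3. The estimator

Constants below depend only on the model parameters. Put $\rho=k^{-1/2}+(k/n)^c$ and
$$U_i=\frac{Kn}{k}\,I_{(i)}^{-1/c}\in(0,\infty],\qquad F(t)=\frac1k\#\{i:U_i\le t\},\qquad T=U_{k+1}.$$
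The $U_i$ are nondecreasing in $i$, so $T\le t$ if and only if $F(t)>1$. When $T<\infty$,
$$H^{\rm in}_{k,n}=\frac ck\sum_{i=1}^k\log\frac T{U_i}=c\int_0^TF(t)\,\frac{dt}t.\tag{9}$$

We show that $F(t)$ is close to $t$. Let $0<t\le2$ and $x=(Kn/(kt))^c$, so that $F(t)=N_{\lceil x\rceil}(n)/k$. Since $1/x=O((k/n)^c)$, equation (6) gives
$$nq_{\lceil x\rceil}/k=t\big(1+O((k/n)^c)\big)$$
uniformly in $t$. By (8) and the Cauchy–Schwarz inequality,
$$\mathbb E|F(t)-t|=O\big(\sqrt{t/k}+t(k/n)^c\big)=O(\rho\sqrt t),\qquad0<t\le2.\tag{10}$$

Let $\eta=\varepsilon/2$. By (10), each of the three variables
$$|F(1-\eta)-(1-\eta)|,\qquad|F(1+\eta)-(1+\eta)|,\qquad R=\int_0^2|F(t)-t|\,\frac{dt}t$$
has mean $O(\rho)$. By Markov's inequality, all three are smaller than $\eta$ outside an event of probability $O(\rho/\varepsilon)$. When they are, $F(1-\eta)<1<F(1+\eta)$, so $|T-1|\le\eta$. Then (9) gives
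$$|H^{\rm in}_{k,n}-c|\le c\,\big(|T-1|+R\big)\le\varepsilon.$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Write $X_v(n)=(I_v(n),O_v(n))$. A function on $\{0,1,2,\dots\}^2$ is called *increasing* if it is nondecreasing in each coordinate.

### The variance

Two of the pairs $X_u,X_v$ change simultaneously only when the younger vertex is born. Accounting for that step costs a constant factor.

**Lemma 5.** *Let $h$ be increasing with values in $\{0,1\}$, and let $Z=\sum_{v\le n}h(X_v(n))$. Then $\operatorname{Var}Z\le3\,\mathbb EZ$.*

*Proof.* For $v\le s$ we have $\mathbb E[g(X_v(s+1))\mid\mathcal F_s]=P_sg(X_v(s))$, where
$$P_sg(i,j)=\alpha\big[(1-p)g(i,j)+p\,g(i+1,j)\big]+\gamma\big[(1-p')g(i,j)+p'g(i,j+1)\big],$$
$$p=\min\Big(1,\frac{i+\delta_1}{(1+\delta_1)s}\Big),\qquad p'=\min\Big(1,\frac{j+\delta_2}{(1+\delta_2)s}\Big).$$
Suppose $g$ is increasing. The first bracket is nondecreasing in $i$ as in Lemma 3, and in $j$ because $p$ does not depend on $j$. The second bracket is symmetric. So $P_sg$ is increasing.

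Put $h_n=h$ and $h_s=P_sh_{s+1}$ for $s<n$. These functions are increasing with values in $[0,1]$, and $\mathbb Eh_v(X_v(v))=\mathbb Eh(X_v(n))$.

Let $u<v\le n$. At each step after time $v$, at most one of $X_u,X_v$ changes. Applying the decomposition (4) at each of these steps gives
$$\operatorname{Cov}\big(h(X_u(n)),h(X_v(n))\big)\le\operatorname{Cov}\big(h_v(X_u(v)),h_v(X_v(v))\big).$$
The pair $X_v(v)$ is independent of $\mathcal F_{v-1}$, so on the right we may subtract $h_v(X_u(v-1))$ from the first argument. Only one old vertex is joined to $v$, and therefore
$$S_v=\sum_{u<v}\big[h_v(X_u(v))-h_v(X_u(v-1))\big]\in[0,1].$$
It follows that
$$\sum_{u<v}\operatorname{Cov}\big(h(X_u(n)),h(X_v(n))\big)\le\operatorname{Cov}\big(S_v,h_v(X_v(v))\big)\le\mathbb Eh_v(X_v(v))=\mathbb Eh(X_v(n)).$$
Summing over $v$, the off-diagonal terms of $\operatorname{Var}Z$ contribute at most $2\,\mathbb EZ$. The diagonal terms contribute at most $\mathbb EZ$. ∎

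### The mean

Call $B=[x,\infty]\times[y,\infty]$ a *quadrant* if $x,y\in[0,\infty)$ are not both zero.

**Lemma 6.** *For every quadrant $B$, $\mathbb E\nu_n(B)\to\nu(B)<\infty$.*

*Proof.* Let $(z)_r=z(z+1)\cdots(z+r-1)$, with $(z)_0=1$. This is the $r$th moment of the Gamma law of shape $z$ and scale $1$. For integers $r,l\ge0$ put
$$\theta=rc_1+lc_2,\qquad\Phi_v^{r,l}(s)=(I_v(s)+\delta_1)_r\,(O_v(s)+\delta_2)_l.$$
The identity $z[(z+1)_r-(z)_r]=r(z)_r$ gives
$$\mathbb E[\Phi_v^{r,l}(s+1)\mid\mathcal F_s]=(1+\theta/s)\,\Phi_v^{r,l}(s),\qquad s\ge v.$$
Hence
$$\mathbb E\Phi_v^{r,l}(n)=\mathbb E\Phi_v^{r,l}(v)\prod_{s=v}^{n-1}\Big(1+\frac\theta s\Big).\tag{11}$$
The product is always at most $(en/v)^\theta$. It is asymptotic to $(n/v)^\theta$ as $v\to\infty$, uniformly in $n\ge v$. For $v\ge2$ the pair $X_v(v)$ has the law of $(J,1-J)$, so $\mathbb E\Phi_v^{r,l}(v)=\mathbb E[W_1^rW_2^l]$.

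Fix $t>0$ and take $v=\lceil tk\rceil$. By (11),
$$(n/k)^{-\theta}\,\mathbb E\Phi_v^{r,l}(n)\to t^{-\theta}\,\mathbb E[W_1^rW_2^l].$$
The difference $I_v(n)^rO_v(n)^l-\Phi_v^{r,l}(n)$ is a fixed linear combination of terms $\Phi_v^{r',l'}(n)$ with smaller $\theta$. These are negligible because $n/k\to\infty$. So all mixed moments of $Y_{\lceil tk\rceil,n}$ converge to those of $(t^{-c_1}W_1,t^{-c_2}W_2)$.

The limit vector has a finite moment generating function near the origin, so convergence of moments implies convergence in distribution. It also has a density. Thus the integrand in
$$\mathbb E\nu_n(B)=\int_0^{n/k}\mathbb P(Y_{\lceil tk\rceil,n}\in B)\,dt$$
converges pointwise to the integrand in (1).

For domination, suppose $x>0$; the case $y>0$ is symmetric. Choose an integer $r>1/c_1$. We have $I_v(n)^r\le\Phi_v^{r,0}(n)$, and $\Phi_v^{r,0}(v)\le(1+\delta_1)_r$ for every $v\ge1$. By Markov's inequality and (11), the integrand is at most
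$$\min\big\{1,\ (1+\delta_1)_r\,x^{-r}(e/t)^{rc_1}\big\}.$$
This is integrable on $(0,\infty)$, and dominated convergence finishes the proof. ∎

### Conclusion

For a quadrant $B$, Lemmas 5 and 6 give $\operatorname{Var}\nu_n(B)\le3\,\mathbb E\nu_n(B)/k\to0$. Hence $\nu_n(B)\to\nu(B)$ in $L^2$.

Let $f$ be continuous with compact support in $\mathcal S$. It vanishes on some square $[0,b)^2$ and extends continuously to $[0,\infty]^2$. It is therefore a uniform limit of step functions on finite rectangular grids that also vanish on $[0,b)^2$. By inclusion–exclusion, each such step function is a linear combination of indicators of quadrants. The complement of $[0,b)^2$ is a union of two quadrants, so its $\nu$-measure is finite and its expected $\nu_n$-measure is bounded. Thus $\int f\,d\nu_n\to\int f\,d\nu$ in $L^1$, which proves Theorem 2. ∎

**Identification of the limit.** Put $a=c_2/c_1$ and substitute $z=t^{-c_1}$ in (1). This shows that $\nu$ has density $\gamma f_1+\alpha f_2$ on $(0,\infty)^2$, where
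$$f_1(x,y)=\frac{x^{\delta_1}y^{\delta_2-1}}{c_1\Gamma(1+\delta_1)\Gamma(\delta_2)}\int_0^\infty z^{-(2+1/c_1+\delta_1+a\delta_2)}e^{-(x/z+y/z^a)}\,dz,$$
$$f_2(x,y)=\frac{x^{\delta_1-1}y^{\delta_2}}{c_1\Gamma(\delta_1)\Gamma(1+\delta_2)}\int_0^\infty z^{-(1+a+1/c_1+\delta_1+a\delta_2)}e^{-(x/z+y/z^a)}\,dz.$$
This is the limit measure of [1, Theorem 5.4], first found in [4]. (The parentheses in the exponential are missing in the arXiv version of [1].)
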